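\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Almost perfect nonlinear functions carry at most one bit per value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Work on the number of almost perfect nonlinear (APN) functions has concentrated on lower bounds. In this paper, we bound this number from above. Among the $2^{n2^n}$ functions on $\F_2^n$, at most $2^{(1+o(1))2^n}$ are APN, and at most $2^{(1/2+o(1))2^n}$ are APN permutations. Both bounds follow from a container theorem for Sidon sets in $\F_2^{2n}$. Its leading constant cannot be lowered without improving the packing bound for binary Sidon sets by a constant factor. We also show that the proportion of APN functions among all quadratic functions is $2^{-\Theta(n^3)}$.
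\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $f\colon\F_2^n\to\F_2^n$. If no equation
\[
 f(x+a)+f(x)=b,\qquad a\ne0,
\]
has more than two solutions, then $f$ is \emph{almost perfect nonlinear} (APN). These functions were singled out by Nyberg~\cite{nyberg} because they are optimal against the differential attack of Biham and Shamir~\cite{biham}. They are usually classified up to the CCZ-equivalence of Carlet, Charpin and Zinoviev~\cite{ccz}. Kaspers and Zhou~\cite{kz} asked for the size of this classification.

\begin{question}\label{q}
What is the number of CCZ-classes of APN functions on $\F_2^n$?
\end{question}

For $n=2m$, they proved that a construction of Taniguchi~\cite{taniguchi} yields at least $\frac{\varphi(m)}2\left\lceil\frac{2^m+1}{3m}\right\rceil$ classes. G\"olo\u{g}lu and K\"olsch~\cite{gk} later found a second family with exponentially many inequivalent members. Computer searches produce far more functions than these families do: Beierle et al.~\cite{millions} found more than three million inequivalent quadratic APN functions for $n=8$.

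Much less is known in the other direction. Each CCZ-class contains only $2^{O(n^2)}$ functions, so at the scale of the available upper bounds it makes no difference whether we count classes or functions. Let $A(n)$, $P(n)$ and $Q(n)$ be the numbers of APN functions, APN permutations and quadratic APN functions on $\F_2^n$. Counting all candidates gives
\[
 \log A(n)\le n2^n\qquad\text{and}\qquad \log Q(n)\le \tfrac12n^3+O(n^2),
\]
where $\log$ is the logarithm to base $2$. Known methods for counting Sidon sets can be adapted to give $\log A(n)=O(2^n)$; see Section~\ref{sec:known}. We are not aware of other general upper bounds.

In this paper, we prove
\[
 \log A(n)\le 2^n+O\bigl(n^22^{8n/9}\bigr)\qquad\text{and}\qquad
 \log P(n)\le 2^{n-1}+O\bigl(n^22^{8n/9}\bigr).
\]
Thus an APN function, whose table consists of $n2^n$ bits, can be specified by asymptotically no more bits than a single Boolean function. The reason is structural. There is a short list of tables, each offering $2+o(1)$ possible values per argument on average, such that every APN function takes all its values from one of these tables. For quadratic functions, we prove
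\[
 \log Q(n)\le
 \begin{cases}
 \frac5{12}n^3+O(n^2)&\text{if $n$ is odd},\\[2pt]
 \frac{41}{96}n^3+O(n^2)&\text{if $n$ is even}.
 \end{cases}
\]

These results fall short of answering Question~\ref{q}. We do not improve any lower bound, and we do not decide whether the number of classes grows faster than exponentially in $n$.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:known} describes the earlier work on which our methods rest. In Section~\ref{sec:containers}, we prove the container theorem for Sidon sets. We apply it to APN functions in Section~\ref{sec:number}, where we also discuss its leading constant. Section~\ref{sec:quadratic} treats quadratic functions, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $N=2^n$ and $G=\F_2^n\times\F_2^n$, so that $|G|=N^2$. All implied constants are absolute. For a graph $\Gamma$, we write $e(\Gamma)$ for its number of edges.

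\begin{definition}
A subset $S$ of a vector space over $\F_2$ is a \emph{Sidon set} if distinct two-element subsets $\{s,s'\}$ of $S$ have distinct sums $s+s'$.
\end{definition}

The definitions show at once that $f$ is APN if and only if its graph $G_f=\{(x,f(x)):x\in\F_2^n\}$ is a Sidon set. A Sidon set of size $k$ in $\F_2^r$ satisfies the \emph{packing bound}
\begin{equation}\label{eq:packing}
 \binom k2\le 2^r-1.
\end{equation}
In particular, a Sidon set in $G$ has at most $2N$ elements.

We call $f$ \emph{quadratic} if its coordinate functions have algebraic degree at most $2$. In this case,
\[
 B(u,v)=f(u+v)+f(u)+f(v)+f(0)
\]
is an alternating bilinear map $\F_2^n\times\F_2^n\to\F_2^n$. There are $2^{n\binom n2}$ such maps, and each arises from exactly $2^{n^2+n}$ quadratic functions. The function $f$ is APN if and only if
\begin{equation}\label{eq:apn}
 B(u,v)\ne0\quad\text{for all linearly independent }u,v.
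\end{equation}
Let $\B$ be the set of alternating maps satisfying \eqref{eq:apn}. It is not empty, since $x\mapsto x^3$ is a quadratic APN function on $\F_{2^n}$.

We use three standard facts about the Shannon entropy $H$. A uniform random element of a finite set $\Omega$ has entropy $\log|\Omega|$. The chain rule holds. Finally, if $Y$ confines $X$ to a set of size $L(Y)$, then
\[
 H(X\mid Y)\le\E\log L(Y)\le\log\E L(Y).
\]

\section{Known counting results}
\label{sec:known}

Kohayakawa, Lee, R\"odl and Samotij~\cite{klrs} showed that $\{1,\dots,M\}$ contains $2^{O(\sqrt M)}$ Sidon sets. They fix a small part of the Sidon set, form the graph of pairs that are incompatible with this part, and count its independent sets by the algorithm of Kleitman and Winston~\cite{kw}. This argument carries over to $G$ and gives $\log A(n)=O(N)$. Saxton and Thomason~\cite{st2} obtained a bound of the same order for the integers from the method of hypergraph containers, which is due to them~\cite{st1} and to Balogh, Morris and Samotij~\cite{bms}.

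Our proof follows the same outline, and Lemma~\ref{lem:shrink} below is the Kleitman--Winston algorithm. The constant comes from Lemma~\ref{lem:super}. The difficulty it addresses is that a set can contain many solutions of $p+q+s+s'=0$ that all involve the same few differences, as the sets $S\cup(S+\alpha)$ do. A small sample of $S$ does not detect such solutions. We show that they can explain two representations of a typical element of $G$, but not three.

For permutations, we need the following bound on permanents.

\begin{theorem}[Br\`egman~\cite{bregman}]\label{th:bregman}
A square matrix with entries $0$ and $1$ and positive row sums $\ell_1,\ell_2,\dots$ has permanent at most $\prod_i(\ell_i!)^{1/\ell_i}$.
\end{theorem}

In Section~\ref{sec:quadratic}, we expose a bilinear map entry by entry in a random basis. This adapts the random ordering used by Radhakrishnan~\cite{radha} to prove Theorem~\ref{th:bregman}, and by Linial and Luria~\cite{ll} to count Steiner triple systems.

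\section{On containers for binary Sidon sets}
\label{sec:containers}

In this section, $n$ is sufficiently large, and
\[
 \eps=N^{-1/9},\qquad \delta=8N^{-2/9},\qquad \eta=\frac{\eps}{2048}.
\]
In three lemmas, we show that a set containing a Sidon set $S$ can be made smaller by revealing a few elements of $S$. They share the following assumptions: $S\subseteq C\subseteq G$, the set $S$ is a Sidon set, and the sizes $k=|S|$ and $c=|C|$ satisfy
\begin{equation}\label{eq:standing}
 k\ge\frac N2\qquad\text{and}\qquad c>(2+\eps)\frac{N^2}k .
\end{equation}
We have $k\le c$, and $k\le2N$ implies $N\le c$.

For $g\in G$, put
\[
 S_g=\{s\in S:s+g\in C\},\qquad m(g)=|S_g|,
\]
and let
\[
 A=\{0\}\cup\{g\in G:m(g)>\delta c\}.
\]
Define a graph $\Gamma$ on $C$ by joining distinct $p,q\in C$ if there are $s,s'\in S$ with
\[
 p+q=s+s',\qquad p+s\notin A,\qquad p+s'\notin A.
\]
This condition is symmetric in $p$ and $q$, because $q+s=p+s'$ and $q+s'=p+s$. Since $S$ is a Sidon set, the edge determines the pair $\{s,s'\}$. We call this pair the \emph{label} of the edge.

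\begin{lemma}\label{lem:super}
The graph $\Gamma$ has at least $\eps c^2/64$ edges.
\end{lemma}

\begin{proof}
Consider the triples $(g,s,s')$ with distinct $s,s'\in S_g$. Such a triple gives an ordered pair $(p,q)=(s+g,s'+g)$ in $C$. The sum $p+q$ determines $\{s,s'\}$, and $g=p+s$. Hence each ordered pair comes from at most two triples. It follows that
\[
 \sum_{g\in G}m(g)=kc\qquad\text{and}\qquad\sum_{g\in G}m(g)^2\le kc+2c^2\le3c^2.
\]
Consequently,
\[
 |A|\le1+\frac3{\delta^2}\le\frac4{\delta^2}
 \qquad\text{and}\qquad
 \sum_{g\in A}m(g)\le k+\frac{3c}\delta\le\frac{4c}\delta .
\]
As $4/(\delta k)\le N^{-7/9}\le\eps/30$, the sum $M=\sum_{g\notin A}m(g)$ satisfies
\begin{equation}\label{eq:M}
 M\ge\Bigl(1-\frac\eps{30}\Bigr)kc .
\end{equation}

Let $T$ be the number of the above triples for which $g\notin A$ and $g+s+s'\notin A$. Each of them gives an edge $\{s+g,s'+g\}$ of $\Gamma$, and each edge arises at most four times. So it suffices to show that $T\ge\eps c^2/16$.

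For $s\in S_g$, let $a(g,s)$ be the number of $s'\in S_g\setminus\{s\}$ with $g+s+s'\in A$. Every integer $a\ge0$ satisfies $a\le1+\binom a2$. Thus
\begin{equation}\label{eq:T}
\begin{split}
 T&=\sum_{g\notin A}\sum_{s\in S_g}\bigl(m(g)-1-a(g,s)\bigr)\\
 &\ge\sum_{g\notin A}m(g)\bigl(m(g)-2\bigr)-\sum_{g\in G}\sum_{s\in S_g}\binom{a(g,s)}2 .
\end{split}
\end{equation}

We first bound the last sum. Twice this sum counts quadruples $(g,s,s',s'')$ with $s'\ne s''$ in which
\[
 \alpha'=g+s+s'\qquad\text{and}\qquad\alpha''=g+s+s''
\]
lie in $A$. We have $s'+s''=\alpha'+\alpha''$. Therefore $(\alpha',\alpha'')$ leaves at most two choices for $(s',s'')$, and after choosing $s$, the element $g$ is determined. Using $\delta^4=4096/(\eps N)$, we obtain
\[
 \sum_{g\in G}\sum_{s\in S_g}\binom{a(g,s)}2\le|A|^2k\le\frac{16k}{\delta^4}=\frac{\eps Nk}{256}\le\frac{\eps c^2}{256}.
\]

For the first sum in \eqref{eq:T}, note that \eqref{eq:standing} and \eqref{eq:M} give $M/N\ge0.48c$ and $M/N^2\ge2+0.9\eps$. By the Cauchy--Schwarz inequality,
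\[
 \sum_{g\notin A}m(g)\bigl(m(g)-2\bigr)\ge\frac{M^2}{N^2}\Bigl(1-\frac{2N^2}M\Bigr)\ge(0.48c)^2\cdot0.3\eps\ge0.069\,\eps c^2 .
\]
Since $0.069-\frac1{256}>\frac1{16}$, the lemma follows.
\end{proof}

The graph $\Gamma$ depends on all of $S$. We next replace it by a graph that depends only on a small subset. For $R\subseteq G$, let $\Lambda_R$ be the graph on $G$ in which distinct $p,q$ are adjacent if $p+q$ is a sum of two elements of $R$ and $\{p,q\}\not\subseteq R$. If $R\subseteq S$, then the Sidon property shows that $S$ is an independent set of $\Lambda_R$.

\begin{lemma}\label{lem:sample}
There is a subset $R\subseteq S$ with $|R|\le4\delta N$ such that every $C'\subseteq C$ with $|C'|\ge(1-\eta)c$ spans at least $\delta^2\eps c^2/256$ edges of $\Lambda_R$.
\end{lemma}

\begin{proof}
For $R\subseteq S$, let $\Gamma_R$ consist of the edges of $\Gamma$ whose labels are contained in $R$. Since $0\in A$, an edge of $\Gamma$ differs from its label, so it is not contained in $S$. Hence $\Gamma_R$ is a subgraph of $\Lambda_R$. Let $d(p)$ and $d_R(p)$ be the degrees of $p$ in $\Gamma$ and $\Gamma_R$.

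Put each element of $S$ into $R$ independently with probability $\delta$. Then $\E\,e(\Gamma_R)=\delta^2e(\Gamma)$. Fix $p\in C$. The $d(p)\le c$ edges at $p$ have distinct labels. If $\{s,s'\}$ is one of them, then $p+s\notin A$ and $s'\in S_{p+s}$. So each $s$ lies in at most $\delta c$ of these labels. We split the ordered pairs of labels at $p$ according to whether they share two, one or no elements, and obtain
\[
 \E\,d_R(p)^2\le\delta^2d(p)+\delta^3\cdot2\delta c\,d(p)+\delta^4c\,d(p)\le4\delta^4c\,d(p),
\]
where we used $\delta^2c\ge1$. Therefore the random variable
\[
 Z=e(\Gamma_R)-\frac1{32\delta^2c}\sum_{p\in C}d_R(p)^2
\]
has expectation at least $\frac34\delta^2e(\Gamma)$. We always have $Z\le e(\Gamma)$, and Chernoff's inequality gives
\[
 \Prob(|R|>2\delta k)\le\exp(-\delta k/3)\le\delta^2/4.
\]
Hence there is an $R$ with $|R|\le2\delta k\le4\delta N$ and
\[
 Z\ge\tfrac12\delta^2e(\Gamma)\ge\frac{\delta^2\eps c^2}{128},
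\]
by Lemma~\ref{lem:super}.

Now let $C'$ be as in the statement. The inequality of arithmetic and geometric means gives
\[
 d_R(p)\le8\delta^2c+\frac{d_R(p)^2}{32\delta^2c}.
\]
We sum this over the at most $\eta c$ points of $C\setminus C'$. It follows that the number of edges of $\Gamma_R$ inside $C'$ is at least $Z-8\delta^2\eta c^2\ge\delta^2\eps c^2/256$.
\end{proof}

\begin{lemma}\label{lem:shrink}
There are subsets $R,R'\subseteq S$ with $|R|\le32N^{7/9}$ and $|R'|\le2N^{5/9}$, and a set $C^*$ that depends only on $(C,R,R')$, such that
\[
 S\subseteq C^*\qquad\text{and}\qquad|C^*|\le(1-\eta/2)c.
\]
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:sample}, and fix an ordering of $G$. Start with $C'=C$ and $R'=\emptyset$. As long as $|C'|\ge(1-\eta)c$, let $p$ be the first vertex of maximum degree in the subgraph of $\Lambda_R$ induced by $C'$, and proceed as follows.
\begin{enumerate}[label=(\alph*)]
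 \item If $p\notin S$, delete $p$ from $C'$.
 \item If $p\in S$, add $p$ to $R'$, and delete $p$ and its neighbours from $C'$.
\end{enumerate}
At the end, set $C^*=C'\cup R'$. As $S$ is independent in $\Lambda_R$, we have $S\subseteq C^*$. An inspected vertex lies in $S$ if and only if it lies in the final set $R'$. Thus the process can be replayed from $(C,R,R')$.

By Lemma~\ref{lem:sample}, each step of type (b) deletes at least $\delta^2\eps c/128$ vertices. Hence $|R'|\le128/(\delta^2\eps)=2N^{5/9}$. Since $\eta c/2\ge N^{8/9}/4096$, we conclude that
\[
 |C^*|\le(1-\eta)c+2N^{5/9}\le(1-\eta/2)c.\qedhere
\]
\end{proof}

\begin{theorem}[Main Theorem]\label{th:containers}
Let $n$ be sufficiently large, let $N=2^n$, and let $k\ge N/2$. There is a family $\mathcal C$ of subsets of $\F_2^{2n}$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item Every Sidon set of size $k$ in $\F_2^{2n}$ is contained in a member of $\mathcal C$.
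 \item Every member of $\mathcal C$ has at most $(2+N^{-1/9})N^2/k$ elements.
 \item $\log|\mathcal C|=O(n^2N^{8/9})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a Sidon set $S$ of size $k$, start with $C=G$ and replace $C$ by the set $C^*$ of Lemma~\ref{lem:shrink} until $|C|\le(2+\eps)N^2/k$. Let $\mathcal C$ consist of the final sets obtained in this way. Then (a) and (b) hold.

Every round starts from a set of size between $N$ and $N^2$, so there are at most $1+(2/\eta)\ln N=O(nN^{1/9})$ rounds. The final set is determined by the sequence of pairs $(R,R')$, and there are $2^{O(nN^{7/9})}$ possibilities for each pair. This proves (c).
\end{proof}

\section{On the total number of APN functions}
\label{sec:number}

We now apply Theorem~\ref{th:containers} to graphs of functions.

\begin{theorem}\label{th:number}
The numbers of APN functions and of APN permutations on $\F_2^n$ satisfy
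\[
 \log A(n)\le2^n+O\bigl(n^22^{8n/9}\bigr)\qquad\text{and}\qquad\log P(n)\le2^{n-1}+O\bigl(n^22^{8n/9}\bigr).
\]
The same bounds hold for the corresponding numbers of CCZ-classes.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Take $\mathcal C$ from Theorem~\ref{th:containers} with $k=N$, and let $C\in\mathcal C$ contain the graph of a function. For $x\in\F_2^n$, let $\ell_x\ge1$ be the number of $y$ with $(x,y)\in C$. Then
\[
 \sum_x(\ell_x-1)=|C|-N\le N+N^{8/9}.
\]
Since $\ell\le2^{\ell-1}$ for every positive integer $\ell$, the number of functions whose graphs lie in $C$ is
\[
 \prod_x\ell_x\le2^{N+N^{8/9}}.
\]
The same inequality gives $\ell!\le2^{\ell(\ell-1)/2}$. By Theorem~\ref{th:bregman}, the number of permutations whose graphs lie in $C$ is at most
\[
 \prod_x(\ell_x!)^{1/\ell_x}\le2^{(N+N^{8/9})/2}.
\]
Multiplying by $|\mathcal C|$ proves both bounds.
\end{proof}

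The leading terms in Theorem~\ref{th:number} come from the constant $2$ in Theorem~\ref{th:containers}. Let $s(r)$ be the largest size of a Sidon set in $\F_2^r$. The packing bound \eqref{eq:packing} gives $s(2n-1)\le(1+o(1))2^n$. To our knowledge, no improvement of this bound by a constant factor is known. The problem is equivalent to the corresponding one for binary linear codes of minimum distance $5$; see Czerwinski and Pott~\cite{cp}. The next result shows that a smaller constant in Theorem~\ref{th:containers} would give such an improvement.

\begin{proposition}\label{prop:barrier}
Let $\kappa>0$. Suppose that, for all large $n$ and all $k\ge N/2$, there is a family of $2^{o(N)}$ sets of size at most $\kappa N^2/k$ such that every Sidon set of size $k$ in $\F_2^{2n}$ is contained in one of them. Then
\[
 s(2n-1)\le\bigl(\sqrt{\kappa/2}+o(1)\bigr)2^n .
\]
\end{proposition}

\begin{proof}
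Let $S\subseteq\F_2^{2n-1}$ be a Sidon set of size $k=s(2n-1)$. The graph of an APN function on $\F_2^{n-1}$ shows that $k\ge N/2$. For each of the $2^k$ maps $b\colon S\to\F_2$, the set $\{(s,b(s)):s\in S\}$ is a Sidon set in $\F_2^{2n}$.

If a set $C$ contains one of these sets, then at most $|C|-k$ elements of $S$ have both of their lifts in $C$. So $C$ contains at most $2^{|C|-k}$ of them. Therefore $k\le o(N)+\kappa N^2/k-k$, that is, $2k^2\le(\kappa+o(1))N^2$.
\end{proof}

Proposition~\ref{prop:barrier} concerns the container theorem only. It does not show that Theorem~\ref{th:number} is sharp.

\section{On the number of quadratic APN functions}
\label{sec:quadratic}

There are too few quadratic functions for Theorem~\ref{th:number} to say anything about them. We count the set $\B$ directly, and we assume $n\ge5$. For $B\in\B$ and nonzero $b\in\F_2^n$, put
\[
 z(b)=|\{(u,v):B(u,v)=b\}|.
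\]
We call $b$ \emph{rare} if $z(b)<N/4$. The first lemma uses the well-known partition of $\F_2^n$ by the radicals of the components of $B$; see, for example, \cite{bgkv}.

\begin{lemma}\label{lem:rare}
Let $B\in\B$. If $n$ is odd, then no element is rare. If $n$ is even, then at most $4\sqrt N$ elements are rare.
\end{lemma}

\begin{proof}
For $w\ne0$, let $R_w$ be the radical of the alternating form $w\cdot B$. Its dimension is congruent to $n$ modulo $2$. For $u\ne0$, the map $B(u,\cdot)$ has kernel $\{0,u\}$, so its image is a hyperplane. Hence $u$ lies in exactly one $R_w$, and then the image is $w^\perp$. Thus the sets $R_w\setminus\{0\}$ are disjoint and cover all nonzero vectors, and
\begin{equation}\label{eq:z}
 z(b)=2\sum_{w\ne0,\ w\cdot b=0}(|R_w|-1).
\end{equation}
If $n$ is odd, then every $R_w$ is nonzero, so $|R_w|=2$ for all $w$. This gives $z(b)=N-2$.

Let $n$ be even, and choose $w_0$ with $|R_{w_0}|$ maximal. Suppose that $R_{w_0}=\F_2^n$. Then all other forms $w\cdot B$ are nondegenerate. On a hyperplane not containing $w_0$, the Pfaffian of $w\cdot B$ is then a form of degree $n/2$ in $n-1$ variables without a nontrivial zero. This contradicts the Chevalley--Warning theorem. Hence $|R_{w_0}|\le N/4$.

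Put $r(w)=|R_w|-1$ for $w\ne0,w_0$, and $r(0)=r(w_0)=0$. Distinct radicals intersect trivially, so $r(w)\le\sqrt N$ for all $w$. Consequently,
\[
 \sum_wr(w)\ge\frac{3N}4\qquad\text{and}\qquad\sum_wr(w)^2\le N^{3/2}.
\]
If $b$ is rare, then \eqref{eq:z} yields
\[
 \sum_w(-1)^{w\cdot b}r(w)\le z(b)-\sum_wr(w)<-\frac N2 .
\]
By Parseval's identity, this happens for at most $N\cdot N^{3/2}/(N/2)^2=4\sqrt N$ elements $b$.
\end{proof}

Let $e_1,\dots,e_n$ be the standard basis, and let $V_i=\langle e_1,\dots,e_i\rangle$, with $V_0=\{0\}$. For $1\le j<k\le n$, define
\[
 D_{j,k}=(e_k+V_{k-1})\times(e_j+V_{j-1}).
\]
This set consists of $2^{j+k-2}$ pairs, each of which is linearly independent.

\begin{lemma}\label{lem:hit}
Let $B\in\B$, and let $b\ne0$ be an element that is not rare. For a uniformly random $g\in\mathrm{GL}(n,2)$, the probability that $B(gu,gv)\ne b$ for all $(u,v)\in D_{j,k}$ is at most $2^{n-j-k+7}$.
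\end{lemma}

\begin{proof}
Let $X$ be the number of $(u,v)\in D_{j,k}$ with $B(gu,gv)=b$. Each pair is counted with probability $\rho=z(b)/((N-1)(N-2))\ge1/(4N)$. So
\[
 \mu=\E X=2^{j+k-2}\rho\ge2^{j+k-n-4}.
\]
To bound $\E X^2$, we distinguish three types of ordered pairs $((u,v),(u',v'))$ of elements of $D_{j,k}$.

\textbf{Case 1.} Assume $v=v'$. If both pairs are counted, then $B(g(u+u'),gv)=0$, so $u'\in\{u,u+v\}$ by \eqref{eq:apn}. This case contributes at most $2\mu$.

\textbf{Case 2.} Assume $v\ne v'$ and $u+u'\in\langle v,v'\rangle$. For each $(u,v)$, there are at most $4\cdot2^{j-1}\le N$ such pairs $(u',v')$. The vectors $u,v,v'$ are linearly independent. Hence, given $gu$ and $gv$, the vector $gv'$ is uniform among $N-4$ vectors. As $B$ is alternating, $B(gu',gv')$ equals $B(gu,gv')$ or $B(gu+gv,gv')$, depending only on $u,v,u',v'$. So it equals $b$ for at most two values of $gv'$. This case contributes at most $2N\mu/(N-4)\le4\mu$.

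\textbf{Case 3.} In the remaining case, $u,v,u',v'$ are linearly independent, because $v,v'\in V_{k-1}$ and $u,u'\notin V_{k-1}$. Given $gu$ and $gv$, the second pair is counted with probability at most
\[
 \frac{z(b)}{(N-4)(N-8)}\le\Bigl(1+\frac{14}N\Bigr)\rho ,
\]
since $N\ge32$. This case contributes at most $(1+14/N)\mu^2$.

By Chebyshev's inequality and $j+k\le2n$, we obtain
\[
 \Prob(X=0)\le\frac6\mu+\frac{14}N\le(96+14)\,2^{n-j-k}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:quadratic}
The number of quadratic APN functions on $\F_2^n$ satisfies
\[
 \log Q(n)\le
 \begin{cases}
 \frac5{12}n^3+O(n^2)&\text{if $n$ is odd},\\[2pt]
 \frac{41}{96}n^3+O(n^2)&\text{if $n$ is even}.
 \end{cases}
\]
In particular, a uniformly random quadratic function on $\F_2^n$ is APN with probability $2^{-\Theta(n^3)}$.
\end{theorem}

\begin{proof}
Let $B$ be a uniformly random element of $\B$. We expose its entries $B(e_k,e_j)$, $j<k$, in order of increasing $k$ and, for equal $k$, of increasing $j$. For $u=e_k+y$ and $v=e_j+x$ with $(u,v)\in D_{j,k}$, the vector
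\[
 B(u,v)+B(e_k,e_j)=B(e_k,x)+B(y,v)
\]
is determined by the entries exposed before $B(e_k,e_j)$. Since $B(u,v)\ne0$, the entry $B(e_k,e_j)$ differs from all these vectors. Hence the earlier entries confine it to a set of size
\[
 L_{j,k}=\bigl|\F_2^n\setminus\{B(u,v):(u,v)\in D_{j,k}\}\bigr| .
\]
The chain rule gives $\log|\B|\le\sum_{j<k}\log\E L_{j,k}$.

The distribution of $B$ is invariant under a change of basis. So we may compute $\E L_{j,k}$ after applying an independent, uniformly random $g\in\mathrm{GL}(n,2)$. By Lemmas~\ref{lem:rare} and~\ref{lem:hit},
\[
 \E L_{j,k}\le1+2^{\nu n+2}+2^{2n-j-k+7},
\]
where $\nu=0$ for odd $n$ and $\nu=\frac12$ for even $n$. Together with $L_{j,k}\le2^n$, this yields
\[
 \log\E L_{j,k}\le n-\min\bigl\{(1-\nu)n,\ \max\{0,j+k-n\}\bigr\}+O(1).
\]
For $t\ge0$, the number of pairs $j<k$ with $j+k-n=t$ is $(n-t)/2+O(1)$. Therefore
\[
 \log|\B|\le\frac{n^3}2-\frac{n^3}2\int_0^1(1-\tau)\min\{1-\nu,\tau\}\,d\tau+O(n^2).
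\]
The integral equals $\frac16$ for $\nu=0$ and $\frac7{48}$ for $\nu=\frac12$. As $Q(n)=2^{n^2+n}|\B|$, the bounds on $Q(n)$ follow.

Finally, the probability in the statement is $|\B|\,2^{-n\binom n2}$. It is at most $2^{-7n^3/96+O(n^2)}$, and it is at least $2^{-n\binom n2}$ because $\B$ is not empty.
\end{proof}

\section{Conclusion and open questions}
\label{sec:conclusion}

We have shown that there are at most $2^{(1+o(1))2^n}$ APN functions on $\F_2^n$, and we have determined the order of the logarithm of the probability that a quadratic function is APN. The gap to the exponential lower bound of Kaspers and Zhou remains very large. The following problems mark the limits of our arguments.
\begin{itemize}
 \item Decide whether $\log A(n)=o(2^n)$. By Proposition~\ref{prop:barrier}, even a smaller leading constant calls either for progress on the packing bound or for an argument that uses more about $G_f$ than its approximate size and the Sidon property.
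 \item Decide whether $\log Q(n)=o(n^3)$. Our proof obtains no information on the entries $B(e_k,e_j)$ with $j+k\le n$.
 \item Decide whether the number of CCZ-classes of APN functions is bounded by a polynomial in $2^n$.
\end{itemize}

\end{document}
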